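\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{K\L}
\newcommand{\eucl}{\mathrm{eucl}}

\begin{document}

\title[Monotone bump functions and mapping cylinders]
{Monotone bump functions and mapping cylinder neighborhoods of
Kurdyka--\L ojasiewicz zero loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cibotaru and Galaz-Garc\'ia showed that the set where a
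Kurdyka--\L ojasiewicz function $f$ vanishes has a regular mapping cylinder
neighborhood that is forward invariant under gradient descent. We give a short,
self-contained proof. The neighborhood is the set $\{f\leq u\}$, where $u$ is a
locally finite sum of bump functions that do not decrease under gradient
descent. The construction applies also when $f$ is only $C^1$, and it produces
a boundary as smooth as $f$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\L ojasiewicz \cite{Lo} used his gradient inequality to bound the lengths of
the gradient trajectories of a real analytic function, and thereby to retract a
neighborhood of its zero set onto that set. Kurdyka \cite{K} carried the
argument over to functions definable in an o-minimal structure. There the
inequality takes the form
\begin{equation}\label{EQ:INTRO}
|\nabla(\Psi\circ f)|\geq 1
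\end{equation}
for a suitable increasing function $\Psi$. A nonnegative function that
satisfies such an inequality near each boundary point of its zero locus is
called a \emph{Kurdyka--\L ojasiewicz} (\KL) \emph{function}.

Cibotaru and Galaz-Garc\'ia \cite{CG} found that \eqref{EQ:INTRO} also controls
how the zero locus $Z$ is embedded. Their setting, recalled in
Section~\ref{S:PRELIM}, is very general. The ambient metric space $M$ is
locally compact but need not be complete, only $M\setminus Z$ has to be a
manifold, $Z$ need not be compact, and $\Psi$ may change from point to point.
Our purpose is to give a simpler proof of their main theorem in this same
generality. We state it with the regularity under which it is proved in
\cite[Section~4]{CG}.

\begin{thmalpha}[Cibotaru--Galaz-Garc\'ia]\label{T:MAIN}
Let $f\colon M\to[0,\infty)$ be a {\KL} function of class $C^2$. Then
$Z=f^{-1}(0)$ has a $C^1$ regular mapping cylinder neighborhood which is
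forward invariant under the flow of $-\nabla f$.
\end{thmalpha}

Together with a tameness criterion of Nicholson \cite{Ni}, this is used in
\cite{CG} to exclude wild surfaces in $3$-manifolds, such as the Alexander
horned sphere, as zero loci of {\KL} functions. Earlier work on neighborhoods
defined by sublevel sets includes that of Durfee \cite{Dur} for algebraic and
semialgebraic sets and of Dutertre \cite{Dut} for noncompact closed
semialgebraic sets.

The difficulty in Theorem~\ref{T:MAIN} is to find the boundary of the
neighborhood. If $Z$ is not compact, there may be no level set of $f$ that
meets all the trajectories ending on $Z$. The proof in \cite{CG}, the only one
we know of, first uses the metric completion of $M$ to obtain an open set that
retracts onto $Z$. It then makes the space of trajectories in that set into a
manifold, exhausts this manifold by relatively compact sets, chooses a level of
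$f$ for each of them, and interpolates between the levels to get a
cross-section. Properness of the end-point map on the cross-section requires a
further argument.

We avoid these steps by writing the neighborhood down before solving any
differential equation. For $p\in\partial Z$, inequality \eqref{EQ:INTRO} says
that under gradient descent $\Psi\circ f$ falls at least as fast as
$d(p,\cdot)$ can rise. Hence, for small $r>0$,
\[
\max\{0,\ r-d(p,\cdot)-\Psi\circ f\}
\]
is a bump function at $p$ that does not decrease along the flow. We smooth such
functions, let $u$ be the sum of a locally finite family of them, and put
\[
N=\{f\leq u\}.
\]
Since $f-u$ decreases along the flow, $N$ is forward invariant and has regular
boundary. Since each summand is monotone, a trajectory starting in $N$ is
trapped in the compact support of a single summand. This one fact gives the
existence of the end-point map, its continuity and its properness, and it shows
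that $\partial N$ meets every trajectory in $N\setminus Z$.

Several ingredients are borrowed. The length estimate is that of \cite{Lo,K},
and its use to extend the flow continuously to the end points is standard (see
also the appendix of \cite{HL}). Trapping a trajectory by comparing
$d(p,\cdot)$ with $\Psi\circ f$ is the usual stability argument for gradient
systems (cf.\ \cite{AK}). Sublevel sets of $d(p,\cdot)+\Psi\circ f$ appear in
the proof of \cite[Proposition~3.6]{CG}, where they serve to show that the
retraction is continuous. Adding up monotone functions is a familiar way to
build Lyapunov functions \cite{Co}, and the smoothing we need is a weak form of
a theorem of Greene and Wu \cite{GW}. Our last step, from a proper map to a
homeomorphism, follows \cite{CG}. What we contribute is the choice of $N$ and
the shorter argument it allows. No result of these papers is assumed.

Because the definition of $N$ does not involve the flow, no derivative is lost,
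and uniqueness of gradient trajectories is not needed for invariance. This
leads to the following refinement, which covers {\KL} functions of every
regularity.

\begin{thmalpha}\label{T:REG}
Let $f$ be a {\KL} function of class $C^k$, where $1\leq k\leq\infty$. Then
every neighborhood of $Z=f^{-1}(0)$ contains a forward invariant, $C^k$ regular
mapping cylinder neighborhood of $Z$.
\end{thmalpha}

Section~\ref{S:PRELIM} contains the definitions and the smoothing lemma. We
construct the bump functions in Section~\ref{S:BUMP} and prove
Theorem~\ref{T:MAIN} in Section~\ref{S:MCN}. Section~\ref{S:REG} gives the
adjustments needed for Theorem~\ref{T:REG}.

\section{Preliminaries}\label{S:PRELIM}

We work in the setting of \cite{CG}. Throughout, $(M,d)$ is a connected,
locally compact metric space, and $Z$ is a closed subset other than $\emptyset$
and $M$. The complement $M\setminus Z$ is a $C^k$ manifold without boundary,
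$k\geq1$, on which $d$ comes from a Riemannian metric of class $C^{k-1}$. We
use this compatibility only through the inequality
\begin{equation}\label{EQ:LENGTH}
d(\gamma(a),\gamma(b))\leq\int_a^b|\gamma'(s)|\,ds
\end{equation}
for $C^1$ curves $\gamma\colon[a,b]\to M\setminus Z$. Like every connected,
locally compact metric space, $M$ is $\sigma$-compact. Interiors and boundaries
are taken in $M$.

\begin{definition}\label{DEF:KL}
Let $f\colon M\to[0,\infty)$ be continuous, with $f^{-1}(0)=Z$, and $C^k$ on
$M\setminus Z$. A \emph{{\KL} triple} $(\rho,U,\Psi)$ consists of a number
$\rho>0$, an open set $U\subset f^{-1}([0,\rho))$, and a continuous function
$\Psi\colon[0,\rho)\to[0,\infty)$ with $\Psi(0)=0$, of class $C^1$ with
$\Psi'>0$ on $(0,\rho)$, such that
\begin{equation}\label{EQ:KL}
\Psi'(f(x))\,|\nabla_xf|\geq1\quad\text{for all }x\in U\setminus Z.
\end{equation}
We call $f$ a \emph{{\KL} function of class $C^k$} if each point of
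$\partial Z$ lies in the set $U$ of some {\KL} triple.
\end{definition}

Requiring $f<\rho$ on $U$ is no restriction, since $U$ can be shrunk. A
function that takes negative values is treated, as in \cite{CG}, by passing to
$|f|$. We say that a set $N\supset Z$ is \emph{forward invariant} if every
solution of $x'=-\nabla_xf$ in $M\setminus Z$ that starts in $N$ remains in $N$
for as long as it exists. Points of $Z$ are regarded as stationary.

\subsection{Mapping cylinder neighborhoods}
For a continuous map $R\colon A\to B$, the \emph{mapping cylinder} $M_R$ is the
quotient of $(A\times[0,1])\sqcup B$ by the relations $(q,0)\sim R(q)$.

\begin{definition}
A closed neighborhood $N$ of $Z$ is a \emph{mapping cylinder neighborhood} if,
for some continuous surjection $R\colon\partial N\to\partial Z$, there is a
homeomorphism $M_R\to N\setminus\inte Z$ taking $[(q,1)]$ to $q$ for
$q\in\partial N$ and $[p]$ to $p$ for $p\in\partial Z$. It is \emph{$C^l$
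regular} if, in addition, $\partial N$ is a $C^l$ hypersurface of
$M\setminus Z$.
\end{definition}

\subsection{Smoothing the distance function}
We need a differentiable substitute for the distance to a point of $Z$. If
$M=\R^n$, the distance itself will do. In general we use the standard smoothing
of Lipschitz functions (cf.\ \cite{GW,AFLR}), whose proof we include.

\begin{lem}\label{L:SMOOTH}
Let $f$ be as in Definition~\ref{DEF:KL} and let $p\in Z$. There is a
continuous function $h\colon M\to\R$, of class $C^k$ on $M\setminus Z$, such
that
\[
d(p,\cdot)\leq h\leq d(p,\cdot)+f\ \text{ on }M,
\qquad |\nabla h|\leq3\ \text{ on }M\setminus Z.
\]
\end{lem}

\begin{proof}
Write $\delta=d(p,\cdot)$. Take a locally finite $C^k$ partition of unity
$\{\chi_j\}_{j\geq1}$ on $M\setminus Z$ such that each $\supp\chi_j$ is a
compact subset of a coordinate ball in which
$|v|_{\eucl}\leq|v|\leq2|v|_{\eucl}$ for all tangent vectors $v$. By
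\eqref{EQ:LENGTH}, $\delta$ is $2$-Lipschitz in these coordinates. Mollifying
it and adding a small constant, we get a $C^k$ function $\delta_j$ near
$\supp\chi_j$ with
\[
|\nabla\delta_j|\leq2,\qquad 0\leq\delta_j-\delta\leq f,\qquad
(\delta_j-\delta)|\nabla\chi_j|\leq2^{-j}\qquad\text{on }\supp\chi_j.
\]
Let $h=\sum_j\chi_j\delta_j$ on $M\setminus Z$ and $h=\delta$ on $Z$. Then
$0\leq h-\delta\leq f$, which also shows that $h$ is continuous at the points
of $Z$. Since $\sum_j\nabla\chi_j=0$, we have
$\nabla h=\sum_j\chi_j\nabla\delta_j+\sum_j(\delta_j-\delta)\nabla\chi_j$, and
so $|\nabla h|\leq2+1$.
\end{proof}

\section{Bump functions monotone along the gradient flow}\label{S:BUMP}

In this section and the next, $f$ is a {\KL} function of class $C^2$. Consider
the $C^1$ vector field
\[
X=\frac{\nabla f}{|\nabla f|^2}\qquad\text{on}\qquad
\Omega=\{x\in M\setminus Z\mid\nabla_xf\neq0\}.
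\]
Note that $X$ points in the direction of increasing $f$. For each {\KL} triple,
\eqref{EQ:KL} gives $U\setminus Z\subset\Omega$, and we have
\begin{equation}\label{EQ:X}
Xf=1\ \text{ on }\Omega,\qquad |X|\leq\Psi'\circ f\ \text{ on }U\setminus Z.
\end{equation}

\begin{prop}\label{P:BUMP}
There are continuous functions $u_i\colon M\to[0,\infty)$, of class $C^1$ on
$M\setminus Z$, together with {\KL} triples $(\rho_i,U_i,\Psi_i)$ and compact
sets $B_i\subset U_i$, such that:
\begin{enumerate}
\item $u_i$ vanishes outside $B_i$, and $Xu_i\leq0$ on $\Omega$;
\item the open sets $\{u_i>0\}$ cover $\partial Z$;
\item each compact subset of $M$ meets $B_i$ for only finitely many $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a smooth nondecreasing function $\theta\colon\R\to[0,\infty)$ that is
positive exactly on $(0,\infty)$. Given $p\in\partial Z$, take a {\KL} triple
$(\rho,U,\Psi)$ with $p\in U$ and a function $h$ as in Lemma~\ref{L:SMOOTH}.
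For all small $r>0$, the ball $B=\{d(p,\cdot)\leq r\}$ is a compact subset of
$U$. Put
\begin{equation}\label{EQ:BUMP}
u_{p,r}=\theta(r-h-3\,\Psi\circ f)\quad\text{on }U.
\end{equation}
As $h\geq d(p,\cdot)$, this function vanishes on $U\setminus B$. Its extension
by zero is therefore continuous on $M$ and $C^1$ on $M\setminus Z$. We have
$u_{p,r}(p)=\theta(r)>0$. Moreover $Xu_{p,r}\leq0$, because \eqref{EQ:X} gives
\[
X(h+3\,\Psi\circ f)\geq-3|X|+3\,\Psi'\circ f\geq0\quad\text{on }U\setminus Z.
\]

Now exhaust $M$ by compact sets $K_j\subset\inte K_{j+1}$, with $K_j=\emptyset$
for $j\leq0$. For each $j\geq1$, cover the compact set
$\partial Z\cap(K_j\setminus\inte K_{j-1})$ by finitely many sets
$\{u_{p,r}>0\}$ whose balls $B$ miss $K_{j-2}$. The functions chosen for all
$j$ form the required family.
\end{proof}

\section{Construction of the mapping cylinder neighborhood}\label{S:MCN}

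With the functions of Proposition~\ref{P:BUMP}, define
\[
u=\sum_iu_i,\qquad N=\{x\in M\mid f(x)\leq u(x)\},\qquad
H=\{x\in M\setminus Z\mid f(x)=u(x)\}.
\]
The sum is locally finite. Thus $u$ is continuous, of class $C^1$ on
$M\setminus Z$, and positive on $\partial Z$, and
\begin{equation}\label{EQ:MONO}
X(f-u)\geq1\quad\text{on }\Omega.
\end{equation}
At each point of $N\setminus Z$ some $u_i$ is positive. In particular,
$N\setminus Z\subset\Omega$.

For $x\in\Omega$, let $\gamma_x$ be the maximal integral curve of $X$ with
$\gamma_x(f(x))=x$. It is parametrized by the level, that is,
$f(\gamma_x(s))=s$. We use three basic facts on differential equations:
integral curves are unique; $\gamma_x(s)$ is continuous in $(x,s)$; and a
maximal integral curve cannot remain in a compact subset of $\Omega$ as $s$
tends to a finite end point of its domain.

\begin{prop}\label{P:N}
The sets $N$ and $H$ have the following properties.
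\begin{enumerate}
\item $N$ is a closed, forward invariant neighborhood of $Z$, and
$\partial N=H$ is a $C^1$ hypersurface of $M\setminus Z$.
\item If $x\in N\setminus Z$ and $u_i(x)>0$, then $\gamma_x$ is defined on
$(0,f(x)]$ and maps this interval into $N\cap B_i$.
\item If $x\in N\setminus Z$, then $\gamma_x(s)\in H$ for exactly one $s$, and
this $s$ is at least $f(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The closed set $N$ is the disjoint union of $H$ and the open set
$\inte Z\cup\{f<u\}$, which contains $Z$. By \eqref{EQ:MONO}, the differential
of $f-u$ does not vanish on $H$. Hence $H$ is a $C^1$ hypersurface across which
$f-u$ changes sign, and $\partial N=H$. Inequality \eqref{EQ:MONO} also gives
$\langle\nabla(f-u),\nabla f\rangle\geq0$ on $M\setminus Z$, so $N$ is forward
invariant.

(2) As $s$ decreases from $f(x)$, the function $f-u$ decreases along $\gamma_x$
and $u_i$ does not decrease. So the curve stays in
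$N\cap\{u_i>0\}\subset N\cap B_i$. If its domain had a left end point $a>0$, it
would remain in the compact subset $B_i\cap\{f\geq a\}$ of $\Omega$ as
$s\searrow a$, which is impossible.

(3) Let $L$ be the union of the finitely many $B_i$ that contain $x$. Suppose
that $y=\gamma_x(s)\in N$ for some $s\geq f(x)$. By (2) applied to $y$, some
$B_i$ contains both $y$ and $x$. Thus $y$ lies in the compact subset
$L\cap\{f\geq f(x)\}$ of $\Omega$, and $s\leq\max_Lf$. Being maximal,
$\gamma_x$ must therefore leave $N$ at some $s>f(x)$. So $(f-u)\circ\gamma_x$
is nonpositive at $f(x)$ and positive later. It is strictly increasing by
\eqref{EQ:MONO}, and the claim follows.
\end{proof}

Theorem~\ref{T:MAIN} follows from Proposition~\ref{P:N}(1) and the next result.

\begin{prop}\label{P:CYL}
The set $N$ is a mapping cylinder neighborhood of $Z$.
\end{prop}

\begin{proof}
By parts (2) and (3) of Proposition~\ref{P:N}, the map
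\[
\Phi\colon H\times(0,1]\to N\setminus Z,\qquad \Phi(q,t)=\gamma_q(tf(q)),
\]
is a continuous bijection, and $\Phi(q,1)=q$.

We first extend $\Phi$ to $t=0$. The sets $H_i=H\cap\{u_i>0\}$ form an open
cover of $H$, and $\Phi$ maps $H_i\times(0,1]$ into the compact set
$B_i\subset U_i$. By \eqref{EQ:LENGTH} and \eqref{EQ:X}, for $q\in H_i$ and
$0<s\leq t<1$,
\[
d(\Phi(q,s),\Phi(q,t))\leq\int_{sf(q)}^{tf(q)}\Psi_i'(\sigma)\,d\sigma
\leq\Psi_i(t\rho_i).
\]
Hence $\Phi(\cdot,t)$ converges uniformly on each $H_i$ as $t\searrow0$. Denote
the limit by $R$ and set $\Phi(q,0)=R(q)$. By uniform convergence, $R$ and the
extended map $\Phi\colon H\times[0,1]\to M$ are continuous. Each $R(q)$ is a
zero of $f$ and a limit of points outside $Z$, so $R(H)\subset\partial Z$.

Next, $\Phi$ is proper. Indeed, let $K\subset M$ be compact and let $L$ be the
union of the finitely many $B_i$ that meet $K$. If $\Phi(q,t)\in K$ and
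$q\in H_i$, then $B_i$ contains both $q$ and $\Phi(q,t)$, so $q\in L$. Thus
$\Phi^{-1}(K)$ is a closed subset of $(H\cap L)\times[0,1]$, which is compact
because $H=\partial N$ is closed.

A proper continuous map into a metric space is closed. The image of $\Phi$
therefore contains the closure of $N\setminus Z$. This closure contains
$\partial Z$, since $N$ is a neighborhood of $Z$. Hence
$R\colon H\to\partial Z$ is onto. Finally, $\Phi$ and the inclusion of
$\partial Z$ define a continuous closed surjection, and so a quotient map,
\[
(H\times[0,1])\sqcup\partial Z\longrightarrow N\setminus\inte Z.
\]
Its fibers are the single points $(q,t)$ with $t>0$ and the sets
$(R^{-1}(p)\times\{0\})\sqcup\{p\}$ with $p\in\partial Z$. These are exactly
the equivalence classes that define $M_R$. The induced map
$M_R\to N\setminus\inte Z$ is thus a homeomorphism, and it takes $[(q,1)]$ to
$q$ and $[p]$ to $p$.
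\end{proof}

\section{Remarks on regularity}\label{S:REG}

The proof above needs only small changes to give Theorem~\ref{T:REG}. For
$k=1$ we use Whitney's theorem that every $C^1$ manifold has a compatible
$C^\infty$ structure (see \cite[Ch.~2]{Hi}).

\begin{proof}[Proof of Theorem~\ref{T:REG}]
We have $N\subset Z\cup\bigcup_iU_i$. So $N$ lies in a given neighborhood of
$Z$ as soon as the sets $U_i$ are chosen inside it.

Let $k\geq2$. For each {\KL} triple, choose a smooth function $\psi$ on
$(0,\rho)$ with $\Psi'\leq\psi\leq\Psi'+1$, and replace $\Psi(t)$ by
$\int_0^t\psi$, which is at most $\Psi(t)+t$. The result is again a {\KL}
triple. The functions \eqref{EQ:BUMP} are now $C^k$ on $M\setminus Z$.
Therefore $H$, a regular level set of $f-u$, is a $C^k$ hypersurface.

Let $k=1$. Now $\nabla f$ is only continuous, so we build the cylinder from a
gradient-like field. Give $\Omega$ a compatible smooth structure. The condition
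\[
df(v)>\tfrac12|\nabla f|\,|v|
\]
on tangent vectors $v$ is open, is convex in each tangent space, and holds for
$v=\nabla f$. A partition of unity thus gives a smooth vector field $Y$ on
$\Omega$ that satisfies it everywhere. Put $\widetilde X=Y/df(Y)$, so that
$\widetilde Xf=1$ and $|\widetilde X|\leq2/|\nabla f|$. After each $\Psi$ is
replaced by $2\Psi$, both $X$ and $\widetilde X$ satisfy \eqref{EQ:X}. The
functions \eqref{EQ:BUMP} do not depend on the vector field, so
Proposition~\ref{P:BUMP} and \eqref{EQ:MONO} hold for both fields with the same
$u_i$. Proposition~\ref{P:N}(1) follows as before.

The remaining arguments use only \eqref{EQ:X}, the monotonicity of the $u_i$,
and the three facts listed before Proposition~\ref{P:N}. We check these facts
for $\widetilde X$. The change of time $d\tau=ds/df(Y)$ shows that the integral
curves of $\widetilde X$ are those of $Y$, parametrized by the value of $f$. In
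particular, they are unique. If $\eta$ is the flow of $Y$, then
$\gamma_x(s)=\eta_\tau(x)$, where $\tau$ solves $f(\eta_\tau(x))=s$. By the
implicit function theorem, $\tau$ is continuous in $(x,s)$. Lastly, $1/df(Y)$
is bounded on compact subsets of $\Omega$. If $\gamma_x$ stays in such a set as
$s$ tends to a finite value, then $\tau$ has a finite limit, and the curve
extends because the integral curve of $Y$ does. Parts (2) and (3) of
Proposition~\ref{P:N} and Proposition~\ref{P:CYL} therefore hold with
$\widetilde X$ in place of $X$.
\end{proof}

\end{document}
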